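# Power-law ordering times for zero temperature Glauber dynamics on complex networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider zero temperature Glauber dynamics on uncorrelated networks with degree distribution $P(k)\sim k^{-\gamma}$ and minimum degree two. We prove that, for every $\gamma>2$, the time to reach full order, averaged over the runs that do order, grows at least as a power of the size $N$. This includes symmetric initial conditions, for which mean-field theory predicts a finite or logarithmic time. The cause is an entropic barrier that protects some of the hubs. For strongly biased initial conditions we find the exact scale of the ordering time. For a pure power law it is $N^{\theta+o(1)}$, with an explicit exponent $\theta(\gamma)$, below $\gamma_*\simeq4.63$, and $\exp(N^{1/(\gamma-1)+o(1)})$ above it. We also prove that a symmetric state fails to order when $\gamma\ge8$.

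## 1. Introduction

An Ising ferromagnet quenched to zero temperature follows a very simple rule: each spin adopts the sign of the majority of its neighbors, and tosses a coin in case of a tie. On lattices this produces coarsening [1], but the ground state is not always reached [2]. In three dimensions the system can also wander for an extremely long time among configurations of equal energy [3].

On sparse random networks, simulations show that many runs remain disordered [4–7]. Häggström [8] proved that the ground state is missed on Erdős–Rényi graphs of fixed mean degree, and Howard [9] that both signs survive on the tree of degree three. Ordering has been established on dense random graphs [10] and, for synchronous updates, when the mean degree is a power of $N$ [11]. At low positive temperature, a biased state on a random regular graph of large degree relaxes to its phase in a time $O(\ln N)$ [12].

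For power-law degree distributions, Zhou and Lipowsky [13] proposed a mean-field (MF) theory, which Castellano and Pastor-Satorras [14] refined. It predicts that a symmetric state orders in a finite time if $\gamma<5/2$, and in a time of order $\ln N$ if $\gamma>5/2$. The simulations of Ref. [14] disagree in two ways. The probability of ordering decreases at large $N$, and the runs that do order take a mean time that appears to grow as a power of $N$. To our knowledge, neither observation has been proved for power-law networks without leaves.

In this paper we prove a power-law lower bound on the mean ordering time for every $\gamma>2$, on networks of minimum degree two. We trace it to hubs whose links are long chains of degree-two vertices. These are rare regions in the sense of Griffiths [15], and they play a role similar to that of stars in the contact process [16]. We compute their lifetimes and show that, for a strong initial bias, they determine the ordering time. This reveals a transition at $\gamma_*\simeq4.63$, beyond which the time grows faster than any power. Finally, we prove the absence of ordering for steep degree distributions. Throughout, ordering means full consensus, whereas the times measured in Ref. [14] refer to a fixed threshold of the order parameter.

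## 2. Theory of entropic traps

Let $P(k)$ be supported on $k\ge k_0$ and satisfy $ck^{-\gamma}\le P(k)\le Ck^{-\gamma}$ there, with $\gamma>2$. We take $k_0=2$ unless stated otherwise. The letters $c,C$ denote positive constants independent of $N$, and "whp" means with probability tending to one as $N\to\infty$.

As in Ref. [14], the degrees are drawn independently from $P$ restricted to $k\le N^{1/2}$. One degree is raised by one if their sum $M$ is odd. The half-edges are then paired uniformly at random. Loops and multiple edges are kept, and count with multiplicity in the local field. For $\gamma>3$ the network is simple with probability bounded away from zero [17], so all whp statements then hold for simple networks too.

We condition on a typical degree sequence. In particular, there are $(1+o(1))NP(k)$ vertices of each degree $k\le(\ln N)^2$, the degrees are uniformly integrable, and the largest degree is $N^{\kappa+o(1)}$, where
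$$\kappa=\min\{1/2,\ 1/(\gamma-1)\}.$$

The spins are initially independent and equal to $+1$ with probability $p\in(0,1)$. Each is updated at the rings of a Poisson clock of rate one. Let $\tau\le\infty$ be the first time at which all spins agree. We use three standard properties.

* **(P1)** With common clocks and coins, raising some initial spins, or the values at which some spins are held, can only raise the spins at later times.
* **(P2)** On a fixed network, increasing events of the trajectory are positively correlated. This is Harris' inequality for monotone spin systems started from a product measure [18].
* **(P3)** The number $W$ of *walls*, that is, edges joining opposite spins, never increases. Each flip at a vertex of odd degree lowers it by at least one.

Call the vertices of degree at least three *junctions*. A *chain* of length $L\ge0$ is a path between junctions with $L$ interior vertices, all of degree two. The remaining degree-two vertices form isolated *rings*. Replacing each chain by an edge gives the *kernel*. By symmetry, the kernel is a uniform pairing of the half-edges of the junctions, and the chain lengths are exchangeable and independent of it.

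We can follow a chain by revealing one pair of half-edges at a time. As long as $o(N)$ pairs have been revealed, each step meets a new degree-two vertex with probability $q+o(1)$. The lengths are therefore asymptotically distributed as
$$\pi_L=(1-q)q^L,\qquad q=\frac{2P(2)}{\langle k\rangle}.\tag{1}$$

A *star* is a junction $v$ together with its chains, provided none of them returns to $v$. Its *interior* consists of $v$ and the degree-two vertices of these chains.

If $v$ is held at $-1$ and the far ends at $+1$, each chain relaxes to a state with one wall, uniformly placed on its $L+1$ edges. The neighbor of $v$ is then a random spin $\xi$, equal to $+1$ with probability $1/(L+1)$. For $z\ge1$ put
$$w_L(z)=\frac1{\mathbb E\,z^{\xi}}=\frac{(L+1)z}{L+z^2}.\tag{2}$$
This function increases with $L$ and lies between $1/z$ and $z$. Its logarithm is concave in $\ln z$, with slope in $[-1,1]$.

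The exponent that governs the ordering time is $\theta=1/\alpha$, where
$$\alpha=\max\Big\{a\ge0:\ \sum_{L\ge0}\pi_L\,w_L(z)^a\le1\ \text{ for all }z\ge1\Big\}.\tag{3}$$
The maximum exists, because the sum is continuous in $a$ and $w_2(\sqrt2)>1$. Thus $\theta>0$. Whether $\theta$ is finite depends on
$$\rho=\sum_L\frac{\pi_L}{L+1}=-\frac{1-q}{q}\ln(1-q),$$
which decreases with $q$ and equals $1/2$ at $q_*\simeq0.715$. The slope of $\sum_L\pi_L\ln w_L$ with respect to $\ln z$ at $z=1$ is $1-2\rho$.

**$q>q_*$:** This slope is positive, so $\sum_L\pi_L\ln w_L(z)>0$ for some $z$. Jensen's inequality gives $\alpha=0$.

**$q<q_*$:** Take $0<a\le1$ and $z_0=1/(1-q)$. For $z\ge z_0$, the bound $w_L\le(L+1)/z$ and Jensen's inequality show that the sum in Eq. (3) is at most $(z_0/z)^a\le1$. For $z\le z_0$ and small $a$, it is at most $1-a(2\rho-1)\ln z+a^2\ln^2z\le1$. Hence $\alpha>0$ and $\theta$ is finite.

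For the pure power law, $1/q=\sum_{k\ge2}(2/k)^{\gamma-1}$. Then $q<q_*$ is equivalent to $\gamma<\gamma_*\simeq4.63$.

**Lifetime of a star.** *Fix $z\ge1$ and $\beta>0$. For every star with chain lengths $L_1,\dots,L_k$ there is an event $\mathcal H$ on which the center equals $-1$ up to the time*
$$T=\tfrac12\,e^{-\beta k}\prod_{i=1}^k w_{L_i}(z).\tag{4}$$
*This event depends only on the initial spins, clocks and coins of the interior, and its probability is at least $c(z,\beta,p)>0$. The same holds with the signs reversed.*

To prove this, consider the auxiliary process with the center held at $-1$, the far ends held at $+1$, and the chains started at $+1$. The chains evolve independently. A degree-two vertex in effect copies a random neighbor, so its spin can be traced back along a simple random walk.

The neighbor of the center is negative at time $t$ exactly when this walk has been absorbed at the center. It is therefore positive with probability at most $1/(L+1)+g(t)$. Here $g(t)\to0$ is the probability that a walk on $\mathbb Z$ started at $1$ avoids $0$ up to time $t$. Choose $t_0$ with $1+z^2g(t_0)\le e^\beta$. For $t\ge t_0$, the auxiliary field $\tilde h$ on the center obeys
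$$\mathbb P[\tilde h(t)\ge0]\le\mathbb E\,z^{\tilde h(t)}\le\prod_i\frac{1+z^2g(t_0)}{w_{L_i}(z)}\le\frac1{2T}.$$

Let $\mathcal H$ be the event that the center starts at $-1$, does not ring before $t_0$, and sees $\tilde h<0$ at every ring in $(t_0,T]$. The expected number of rings violating the last condition is at most $1/2$, so $\mathbb P(\mathcal H)\ge(1-p)e^{-t_0}/2$. Until the center first flips, the true field is at most $\tilde h$, by (P1). Hence it does not flip before $T$ on $\mathcal H$.

Counting the long-lived stars now gives a lower bound on $\tau$.

**Result 1.** *For every $p\in(0,1)$ and $\varepsilon>0$, whp*
$$\tau\ge N^{\theta-\varepsilon}\quad(q<q_*),\qquad\qquad\tau\ge\exp(N^{\kappa-\varepsilon})\quad(q>q_*).\tag{5}$$

It suffices to find a diverging number of stars with disjoint interiors and with $T$ this large. Their events $\mathcal H$ are independent, so whp one center stays negative and another stays positive up to time $T$.

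**$q<q_*$:** Fix $a>\alpha$. Choose $z$ and $L_*$ such that $Z=\sum_{L\le L_*}\pi_Lw_L(z)^a>1$. For $L\le L_*$ set $\nu_L=\pi_Lw_L(z)^a/Z$, and define
$$J=\sum_L\nu_L\ln w_L(z),\qquad D=\sum_L\nu_L\ln\frac{\nu_L}{\pi_L}=aJ-\ln Z.$$
Then $0\le D<aJ$. We look for stars of degree $k=\lceil\ln N/(aJ)\rceil$ having $k\nu_L+O(1)$ chains of length $L$, for each $L\le L_*$.

Make $\lfloor Nk^{-\gamma-3}\rfloor$ trials. Each trial takes an untouched vertex of degree $k$ and reveals its chains. It stops if a chain exceeds $L_*$, returns to the center, or meets a degree-two vertex already touched. Altogether $o(Nk^{-\gamma})$ vertices are touched, so a new center is always available.

By Eq. (1) and Stirling's formula, each trial succeeds with conditional probability at least
$$e^{-kD-o(k)}=N^{-D/(aJ)-o(1)}.$$
Since $D<aJ$, the number of successes diverges whp. Each of these stars has $T\ge ce^{k(J-\beta)}\ge cN^{(1-\beta/J)/a}$. Taking $a$ close to $\alpha$ and then $\beta$ small proves the first bound.

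**$q>q_*$:** Fix $q'\in(q_*,q)$, and choose $z$ such that $\ln w_L(z)$ has a mean $J>0$ under the geometric law with parameter $q'$. Take $\lceil\ln N\rceil$ vertices with degrees between $N^{\kappa-\varepsilon/2}$ and twice that value; these exist whp. They carry $o(N^{1/2})$ half-edges, so whp no chain joins two of these half-edges.

Whp their chain lengths can be coupled above independent geometric lengths with parameter $q'$. Hoeffding's inequality then gives $\prod_iw_{L_i}(z)\ge e^{kJ/2}$ for all of them. Taking $\beta=J/4$ in Eq. (4) proves the second bound.

The first construction also applies with $k$ large but independent of $N$. It shows that, for any $a>\alpha$ and any sufficiently large fixed $t$, whp at least $Nt^{-a}$ spins of each sign have not flipped by time $t$. This rules out the exponential approach to saturation predicted by MF theory.

The bounds in Eq. (5) are the best that hold for all $p$. The following converse is proved in the Appendix.

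**Result 2.** *Let $q\ne q_*$. There is $p_0<1$ such that, for $p_0\le p<1$ and large $N$, the system orders with probability at least $1/2$. Conditionally on ordering, in probability,*
$$\frac{\ln\tau}{\ln N}\to\theta\quad(q<q_*),\qquad\qquad\frac{\ln\ln\tau}{\ln N}\to\kappa\quad(q>q_*).\tag{6}$$

## 3. Symmetric initial conditions

For $p=1/2$, Result 1 could hold merely because most runs never order. Following Ref. [14], we therefore restrict the average to the runs that do. On a given network $G$, define
$$t_{ord}(G)=\mathbb E[\,\tau\mid\tau<\infty\,].$$
The conditioning event may be very rare, and it could in principle suppress the traps. We show that it does not.

**Result 3.** *For every $\gamma>2$ there is $b>0$ such that, for every $p\in(0,1)$ and in particular for $p=1/2$, whp over the network*
$$t_{ord}(G)\ge cN^{b}.\tag{7}$$

The idea is to isolate a trap behind spins that never flip. For a center of degree $k$ this costs a factor $c^k$ in probability, whereas the lifetime grows as $L^{k/2}$.

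**Persistence.** *Consider any finite network with $p=1/2$, and let $\phi_u$ be the expected total number of flips of $u$. For every set $U$ of vertices,*
$$\mathbb P[\text{all spins in }U\text{ equal }+1\text{ at all times}]\ge\prod_{u\in U}4^{-(2\phi_u+1)}.\tag{8}$$
*Moreover, the sum of $\phi_u$ over the vertices of odd degree is at most the number of edges.*

The last statement follows from (P3), as in Ref. [19]. For the first, split the time axis into at most $2\phi_u+1$ intervals, in each of which $u$ flips at most $1/2$ times on average. In each interval $u$ is constant with probability at least $1/2$. By symmetry it is constantly $+1$ with probability at least $1/4$. Multiplying these bounds by (P2) gives Eq. (8). A qualitative link between fixation and persistence in monotone systems appears in Ref. [20].

**An isolated trap.** Fix a length $L$, to be chosen below, and let $k=\lfloor b\ln N\rfloor$. We look for a star of degree $k$ whose chains all have length $L$ and end at distinct vertices of degree $11$, called *gates*. We also require that the ten other half-edges of each gate be paired with vertices of degree three.

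We search by successive trials, as in Section 2. Each trial first reveals the chains, which must consist of new vertices and end at new gates. It then asks only whether all the outer half-edges of the gates lead to vertices of degree three. If not, these pairs are revealed and a new trial begins.

A trial has at most $k(L+11)$ steps, each of which succeeds with probability bounded below. For $b=b(L)$ small, a trial thus succeeds with probability at least $N^{-1/2}$. Whp one of the first $N^{2/3}$ trials succeeds, and we stop at the first success.

Form a network $G'$ by deleting the star and its gates. For each gate, group its ten outer half-edges into five couples, and join the two partners of each couple by a new edge. This operation can be inverted once the ordered list of new oriented edges is known. Hence, given $G'$ and the revealed pairs, the $5k$ new edges are a uniform sample, without replacement, of the unrevealed edges of $G'$ whose ends both have degree three. Whp there are at least $cN$ such edges.

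Give an edge $uu'$ the weight $\phi_u+\phi_{u'}$, computed in $G'$ with $p=1/2$. By the persistence statement, a sampled edge has mean weight at most $C$. Whp the sample coincides with an independent one. The median of five independent weights exceeds $x$ with probability at most $10(C/x)^3$, so it has a bounded second moment. By Chebyshev's inequality, whp the medians of the $k$ gates add up to at most $Ck$.

Let $U$ consist of the ends of the three lightest edges of each gate. We may assume $p\ge1/2$. By Eq. (8) and (P1), the set $U$ stays positive forever in $G'$ with probability at least $c_1^k$. The constant $c_1$ does not depend on $L$ or $b$.

**Mean ordering time.** Let $\mathcal E$ be the event that, in $G$, the gates and the set $U$ are positive at all times. Let $G^\circ$ be the system outside the star, with the gates held at $+1$.

Six of the eleven edges of each gate lead to $U$, so no gate can flip while $U$ is positive. Thus $\mathcal E$ occurs exactly when the gates start at $+1$ and $U$ stays positive in $G^\circ$. By (P1) the spins of $G^\circ$ dominate those of $G'$, and therefore
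$$\mathbb P(\mathcal E)\ge(c_1/2)^k.$$

Let $\mathcal A$ be the event that $G$ orders with positive sign. A star with positive far ends becomes positive almost surely, because that state is absorbing and can be reached from any other. So, on $\mathcal E$, the event $\mathcal A$ occurs exactly when $G^\circ$ becomes entirely positive. It follows that $\mathcal A\cap\mathcal E$ is independent of the event $\mathcal H$ of Eq. (4).

Both $\mathcal A$ and $\mathcal E$ are increasing, so (P2) gives
$$\mathbb E[\tau;\mathcal A]\ge T\,\mathbb P(\mathcal H)\,\mathbb P(\mathcal A\cap\mathcal E)\ge cT\,(c_1/2)^k\,\mathbb P(\mathcal A).$$
For $p\ge1/2$ we have $\mathbb P(\tau<\infty)\le2\,\mathbb P(\mathcal A)$. The unknown probability $\mathbb P(\mathcal A)$ therefore cancels. With $z=\sqrt L$ and $\beta=1$ in Eq. (4),
$$t_{ord}(G)\ge c\left(\frac{c_1\sqrt L}{4e}\right)^{k}.$$
Choose $L$ so that the bracket exceeds $e$, and then take $b=b(L)$. This proves Eq. (7).

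For steep degree distributions we can also show that ordering is indeed rare.

**Result 4.** *Let $k_0\in\{2,3\}$, $\gamma>3$ and $p=1/2$, and suppose that*
$$P(3)>2\sum_{k\ge4}(k-1)P(k).\tag{9}$$
*Then whp each sign is carried by at least $cN$ spins at all times.*

For the pure power law, the ratio of the right side of Eq. (9) to the left side decreases with $\gamma$ and is about $0.80$ at $\gamma=8$. The result thus covers all $\gamma\ge8$.

To prove it, call a junction *relaxed* if none of its chains carries two or more walls and at most half of them carry one. Suppose that the center of a star with at most $R$ edges is not relaxed. Then a sequence of allowed flips in the interior lowers $W$: either two walls annihilate, or a majority of walls reach the center and it flips. This happens within unit time with probability at least $c_R>0$.

Since $W\le M$, for any $n$ there is an integer time $t<n$ at which the expected number of such unrelaxed centers is at most $CN/(c_Rn)$. Larger stars, junctions with returning chains, and rings account for a fraction of the edges that vanishes as $N\to\infty$ and then $R\to\infty$.

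For a junction of degree $k$, let $Y$ be the sum of the spins at the far ends of its chains. If it is relaxed, its chains carry $(k-|Y|)/2$ walls. By symmetry and (P2), $\mathbb EY^2\ge k$. Hence $\mathbb E|Y|\ge1$, and for $k=3$ we have $\mathbb E|Y|=(\mathbb EY^2+3)/4\ge3/2$. Each chain has two ends, so taking $R$ and then $n$ large gives
$$\frac{\mathbb EW(t)}N\le\frac38P(3)+\frac14\sum_{k\ge4}(k-1)P(k)+\varepsilon<\frac12P(3)-c,$$
where $\varepsilon$ is arbitrarily small and the last step uses Eq. (9).

The spin $\sigma_v(t)$ can be computed within distance $\ell$ of $v$, unless the clocks along some self-avoiding path of length $\ell$ ending at $v$ ring in order before time $t$. For $\gamma>3$ the expected number of such paths is at most $k_v(Ct)^\ell/\ell!$. So $W(t)/N$ and the densities of degree-three vertices of each sign are approximated in mean by averages of local functions. They therefore obey the law of large numbers [17].

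Whp each sign thus occupies $(P(3)/2+o(1))N$ vertices of degree three at time $t$. By (P3), at most $W(t)\le(P(3)/2-c+o(1))N$ of them ever flip again. Before time $t$, a positive fraction of the spins of each sign have not yet been updated. This proves Result 4.

## 4. Conclusions

We have shown that, on uncorrelated power-law networks of minimum degree two, the mean time to full order grows at least as a power of $N$ for every $\gamma>2$. The MF scaling therefore fails on both sides of $\gamma=5/2$, and for biased as well as symmetric initial states. For $\gamma\ge8$, a vanishing ordering probability and a power-law lower bound on the ordering time are both established in the same ensemble.

For a strong bias, the scale of the ordering time is known exactly. It changes from a power law to a stretched exponential at $q=q_*$, where a typical large hub becomes a trap. Any positive fraction of degree-two vertices is enough to produce the power law. Some are needed, however: for $k_0\ge3$ and a strong bias, the argument of the Appendix applies with all chain lengths zero and bounds the ordering time by a power of $\ln N$.

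Several questions remain open. For symmetric initial states we have only a lower bound on the exponent. Our argument does not explain the power laws observed in Ref. [14] for $k_0\ge3$, and it does not control the time at which the order parameter crosses the threshold $1/4$. The absence of ordering outside the range of Eq. (9) is also not proved here.

## Appendix

Here we prove Result 2. In view of Result 1, we need a lower bound on the ordering probability and an upper bound on $\tau$. We confine the negative spins to a sparse set, and then remove that set in rounds.

If $q<q_*$, fix $0<\eta<(2\rho-1)/8$; otherwise take $\eta=1/8$. We will choose $\delta$ small in terms of $\eta$, and then $1-p\le\delta/2$ small in terms of $\delta$. A further parameter $\varepsilon\in(0,\eta)$ is arbitrary and does not affect these choices.

**Subgraph counts.** For a set $S$ of junctions, let $s$ be its size, $V$ its volume (the sum of its degrees), and $e(S)$ the number of chains with both ends in $S$. The kernel has at least $cN$ half-edges. For $V\le\delta N$, the expected number of pairs $(S,F)$, with $F$ a set of $f$ chains inside $S$, is thus at most
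$$\binom Ns\frac{V^{2f}}{2^ff!}\Big(\frac CN\Big)^f\le\Big(\frac{eN}s\Big)^s\Big(\frac{CV^2}{fN}\Big)^f.\tag{A.1}$$

**The region reached by negative spins.** A junction is a *seed* if it, or an interior vertex of one of its chains, starts at $-1$. Build a set $B$ from the seeds by repeatedly adding any junction at least half of whose kernel edges lead to the current set. Junctions outside $B$ stay positive forever, since neither they nor the chains between them can be the first to flip.

Whp $B$ has volume at most $\delta N$. Indeed, for $f=\lceil0.4V\rceil$ and $s\le V/3$, the bound (A.1) is at most $[C(V/N)^{1/15}]^V$. So whp no set with volume between $\delta N/2$ and $\delta N$ has $e(S)\ge0.4V$. Whp there are at most $4(1-p)N$ seeds, and their volume is below $\delta N/20$ if $p$ is close to one. Each added junction $v$ brings at least $k_v/2$ internal chains. On first exceeding the volume $\delta N/2$, the growing set would therefore have $e(S)\ge0.45V$, a contradiction.

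Next we bound the probability that $S\subset B$, given that the chains $F$ are present. We reveal the other kernel edges one at a time, as in Ref. [21]. First draw the chains that contain a negative spin. Whp there are at most $\delta N$ of them, and given their number they form a uniform sample. Then grow $B$ by revealing the partners of half-edges of junctions already in $B$. When $B$ has volume at most $\delta N$, this takes at most $2\delta N$ steps in all.

Call a junction *hit* if it starts at $-1$, is an end of a drawn chain, or owns a revealed partner. Each step hits $v$ with conditional probability at most $Ck_v/N$, and hits at most two junctions. A junction of $B$ that is not hit must have two chains of $F$ leading to earlier members of $B$. So at most $f/2$ members of $S$ are not hit, and at least $(s-f/2)/2$ are hit at distinct steps or through their own initial spin.

Sum over the subset so hit and over the steps, and use $\prod_{v\in S}k_v\le(V/s)^s$. The conditional probability that $S\subset B$, together with the two size bounds above, is then at most
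$$(2V/s)^s\,(C\delta)^{(s-f/2)_+/2}.\tag{A.2}$$

**Sparsity.** Let $I$ be the set of junctions with $\sqrt{\ln N}\le k_v\le C_1\ln N$, where $C_1=C_1(\eta)$ is large. Its volume is $o(N)$. Put $\lambda_v=\lceil\varepsilon k_v\rceil$ for $v\in I$ and $\lambda_v=\lceil\eta k_v\rceil$ otherwise, and write $\lambda=\lambda(S)=\sum_{v\in S}\lambda_v$. Call a nonempty set *dense* if $e(S)\ge(1-1/\ln N)\lambda$.

Multiply (A.1) by (A.2), with $f=\lceil(1-1/\ln N)\lambda\rceil$ and $x=V/N$. We have $s\le\lambda\le V$, $\lambda/2\le f\le\lambda$ and $x^{f-\lambda}\le e^\lambda$. The expected number of dense subsets of $B$ with given $s,V,\lambda$ is therefore at most
$$\big[C(V/\lambda)^3\big]^\lambda\,x^{\lambda-s}\,(C\delta)^{(s-\lambda/2)_+/2}.$$

If at most half of the volume of $S$ lies in $I$, then $V\le2\lambda/\eta$, and this is at most $(C\eta^{-3}\delta^{1/4})^\lambda$. Otherwise $x=o(1)$, $V\le\lambda/\varepsilon$ and $\lambda-s\ge\varepsilon\lambda/4$, so it is at most $(C\varepsilon^{-3}x^{\varepsilon/4})^\lambda=o(1)^\lambda$. Summing over $s,V,\lambda$ with $\delta$ small gives, for every fixed $\Lambda\ge1$,
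$$\mathbb P[B\text{ contains a dense set with }\lambda\ge\Lambda]\le4^{-\Lambda}+o(1).\tag{A.3}$$

Let $S_0=B$. Obtain $S_{j+1}$ from $S_j$ by removing every junction $v$ that has $d<2\lambda_v$ half-edges leading into $S_j$. Then $\lambda(S_{j+1})\le e(S_j)$, so $\lambda$ shrinks by a factor $1-1/\ln N$ unless $S_j$ is dense. Outside the event in Eq. (A.3), the sequence stops after $O(\ln^2N)$ rounds. Its final set satisfies $\lambda(S_\infty)<\Lambda$ and $e(S_\infty)\ge|S_\infty|$.

**Escape probabilities.** Consider a removed junction $v$ of degree $k$. It has $d\le\max(1,3\eta k)<k/2$, and $d\le3\varepsilon k$ if $v\in I$. Call its other $k-d$ chains *external*. Attach to them independent spins $\xi_i$ as in Eq. (2), and define
$$h=\sum_{\rm ext}\xi_i,\qquad r_v=\mathbb P[h>d].$$
We claim that whp, for all removed junctions,
$$1/r_v\le N^{\theta+C\varepsilon}\quad(q<q_*),\qquad\qquad1/r_v\le\exp(N^{\kappa+o(1)})\quad(q>q_*),\tag{A.4}$$
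with $C$ independent of $\varepsilon$.

When the chains at $v$ are revealed, each step continues a chain with probability at most $q_N=2n_2/(M-2k_{\max})=q+o(1)$. Here $n_2$ is the number of degree-two vertices and $k_{\max}$ the largest degree. Since $r_v$ decreases with the lengths, we may replace them by independent geometric lengths $L_1,\dots,L_k$ with parameter $q_N$. Our bounds will hold for every choice of the $k-d$ external indices.

Whp, at all junctions, $L_i\le C\ln N$ and $\sum_iL_i\le C(k+\ln N)$. The trivial bound $1/r_v\le\prod_i(L_i+1)$ then proves the second part of Eq. (A.4). It also gives $1/r_v\le N^{o(1)}$ for $k<\sqrt{\ln N}$. Two ranges of $k$ remain when $q<q_*$.

**$k>C_1\ln N$:** The quantities $\mathbb E\xi_i=2/(L_i+1)-1$ have mean $2\rho-1+o(1)>8\eta$ over the lengths. By Hoeffding's inequality, whp they add up to at least $7\eta k$ at all such junctions. Thus $\mathbb Eh\ge d+\eta k$, and Chebyshev's inequality gives $r_v\ge1/2$.

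**$v\in I$:** If $\mathbb Eh\ge d+2\sqrt k$, then $r_v\ge3/4$. Otherwise tilt the law by $z^h$, so that $\xi_i=+1$ with probability $z^2/(L_i+z^2)$. The tilted mean of $h$ is at least $k-d-2z^{-2}\sum_iL_i$, which is at least $k/2$ at $z^2=C\ln N/k$. So some smaller $z\ge1$ makes the tilted mean equal to $d+2\sqrt k$. This $z$ satisfies $z^k\le N^C$.

Under the tilted law, $d<h<d+4\sqrt k$ with probability at least $3/4$. Undoing the tilt, and using $w_L\ge1/z$ for the $d$ missing factors, we get
$$\frac1{r_v}\le\frac43\,z^{2d+4\sqrt k}\prod_{i=1}^kw_{L_i}(z)\le N^{C\varepsilon}\prod_{i=1}^kw_{L_i}(z).$$

For fixed $z$ and lengths drawn from $\pi$, Eq. (3) and Markov's inequality give
$$\mathbb P\Big[\prod_iw_{L_i}(z)\ge N^{\theta+\varepsilon}\Big]\le N^{-1-\alpha\varepsilon}.$$
Replacing $q$ by $q_N$ costs a factor $N^{o(1)}$ on the event $\sum_iL_i\le C\ln N$. The product changes by at most a factor $e$ when $\ln z$ changes by $1/k$, so $O(\ln^2N)$ values of $z$ suffice. A union bound over these values and over $v$ completes the proof of Eq. (A.4).

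**Dynamics.** Suppose that from some time on all junctions outside $S_j$ stay positive, and let $v\in S_j\setminus S_{j+1}$. By (P1), its external chains dominate auxiliary chains that are restarted at $-1$ with $v$ held at $-1$.

Each auxiliary chain has a single wall, which performs a reflecting random walk on $L+1\le C\ln N$ edges. After a time $\ln^4N$ its position is uniform up to a relative error $N^{-2}$. The neighbor of $v$ is positive exactly when the whole chain is positive.

Hence, within a time $\ln^4N+1$ and with probability at least $r_v/4$, the clock of $v$ rings while more than $k/2$ external chains are entirely positive. From then on, $v$ and these chains stay positive forever. Repeating the attempt, all junctions of $S_j\setminus S_{j+1}$ become permanently positive within a time $\ln^6N/\min_vr_v$, with probability at least $1-N^{-2}$.

After the last round, the chains with both ends outside $S_\infty$ become positive whp within a further time $\ln^4N$. By Eq. (A.4), the total time used is at most $N^{\theta+C\varepsilon+o(1)}$ for $q<q_*$, and at most $\exp(N^{\kappa+o(1)})$ for $q>q_*$.

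Only $S_\infty$, its chains and the rings remain. By Eq. (A.1), the expected number of sets with $\lambda<\Lambda$ and $e(S)\ge|S|$ is bounded in $N$. The chain lengths are independent of the kernel and have bounded mean. The expected number of rings of length $\ell$ is at most $(q+o(1))^\ell/(2\ell)$. The size of the remainder is therefore bounded in probability.

With probability arbitrarily close to one, the remainder thus evolves as one of finitely many finite Markov chains. The probability that it becomes positive, but only after a further time $t$, tends to zero as $t\to\infty$, uniformly in $N$. Since $\Lambda$ and $\varepsilon$ are arbitrary, this proves the upper bounds on the event $\tau<\infty$.

Finally, Eq. (A.3) with $\Lambda=1$ shows that $S_\infty$ is empty with probability at least $3/4-o(1)$. All rings start positive with probability at least $1-C(1-p)$. The system therefore orders with probability at least $1/2$ when $p$ is close to one. Together with Result 1, this gives Eq. (6).

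## References

[1] A. J. Bray, Adv. Phys. **43**, 357 (1994).

[2] V. Spirin, P. L. Krapivsky and S. Redner, Phys. Rev. E **63**, 036118 (2001).

[3] J. Olejarz, P. L. Krapivsky and S. Redner, Phys. Rev. E **83**, 051104 (2011).

[4] P. Svenson, Phys. Rev. E **64**, 036122 (2001).

[5] C. Castellano, V. Loreto, A. Barrat, F. Cecconi and D. Parisi, Phys. Rev. E **71**, 066107 (2005).

[6] Y. Baek, M. Ha and H. Jeong, Phys. Rev. E **85**, 031123 (2012).

[7] A. Pournaki, E. Olbrich, S. Banisch and K. Klemm, arXiv:2209.09325.

[8] O. Häggström, Physica A **310**, 275 (2002).

[9] C. D. Howard, J. Appl. Probab. **37**, 736 (2000).

[10] R. Gheissari, C. M. Newman and D. L. Stein, J. Stat. Phys. **172**, 1009 (2018).

[11] G. Goel and A. Sah, arXiv:2609.14957.

[12] Z. Li and A. Sly, arXiv:2610.27673.

[13] H. Zhou and R. Lipowsky, Proc. Natl. Acad. Sci. USA **102**, 10052 (2005).

[14] C. Castellano and R. Pastor-Satorras, J. Stat. Mech. P05001 (2006), arXiv:cond-mat/0602315.

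[15] M. A. Muñoz, R. Juhász, C. Castellano and G. Ódor, Phys. Rev. Lett. **105**, 128701 (2010).

[16] S. Chatterjee and R. Durrett, Ann. Probab. **37**, 2332 (2009).

[17] R. van der Hofstad, *Random Graphs and Complex Networks*, Vols. 1 and 2 (Cambridge University Press, 2017 and 2024).

[18] T. E. Harris, Ann. Probab. **5**, 451 (1977); T. M. Liggett, *Interacting Particle Systems* (Springer, 1985), Section II.2.

[19] C. M. Newman and D. L. Stein, Phys. Rev. Lett. **82**, 3944 (1999).

[20] E. De Santis and L. Lelli, arXiv:2306.16816.

[21] S. Janson and M. J. Luczak, Random Struct. Algorithms **30**, 50 (2007).
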